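\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{knowntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\title{A sharp threshold for the Ball--Marsden--Slemrod obstruction\\ with unbounded control operators}
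\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the attainable sets of $x'=(A+u(t)B)x$ when both operators may be unbounded and the control $u$ is integrable. Boussa\"id, Caponigro, and Chambrion proved that these sets lie in a countable union of compact sets if $s\mapsto e^{-sB}Ae^{sB}$ is locally Lipschitz. We determine exactly which moduli of continuity $\omega$ can replace the Lipschitz one. If $\int_0^1 \mathrm{d}s/\omega(s)=\infty$, the conclusion holds in every Banach space, with no assumption on $A+uB$. For every other modulus, we construct a skew-adjoint system that satisfies all the remaining hypotheses and is exactly controllable on the whole unit sphere of $\ell^2$, in bounded time, with controls equal to $\pm1$.

For conservative systems we also prove that uniqueness of weak solutions, with no commutator hypothesis, implies the obstruction for $L^p$ controls, $p>1$. For $p=1$ this remains true if uniqueness is also assumed for impulsive controls, and it is false otherwise.
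\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ and $B$ be linear operators, possibly unbounded, in a Banach space $\X$. We are interested in the states that the solutions of
\begin{equation}\label{eq:main}
\frac{d}{dt}x(t)=(A+u(t)B)x(t)
\end{equation}
can reach through the choice of the real function $u$. Suppose that the closure of $A+uB$ generates a $C^0$ semigroup for each constant $u$. Composing these semigroups defines a propagator $\Upsilon^u_{t,s}$ for each piecewise constant control, and we write $\Upsilon^u_t=\Upsilon^u_{t,0}$. Once $\Upsilon$ has been extended to a class $\mathcal Z$ of controls, the attainable set from $x_0$ is
\[
\mathrm{Att}_{\mathcal Z}(x_0)=\{\Upsilon^u_tx_0\mid t\geq0,\ u\in\mathcal Z\}.
\]
We say that \emph{the obstruction holds} for $\mathcal Z$ if each of these sets is contained in a countable union of compact sets. In infinite dimension, Baire's theorem then excludes exact controllability, even locally and even on a sphere.

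\subsection{Obstructions to exact controllability}

Ball, Marsden, and Slemrod \cite{BMS} proved the obstruction for bounded $B$ and $L^p$ controls, $p>1$. Boussa\"id, Caponigro, and Chambrion \cite{BCC} reached $p=1$ and also treated unbounded control operators.

\begin{knowntheorem}[Theorem 1 in \cite{BCC}]
Let $A$ be maximal dissipative in a Hilbert space $\Hc$. Suppose that $B-c$ and $-B-c'$ generate contraction semigroups preserving $D(A)$, for some $c,c'\geq0$, and that $A+uB$ is maximal dissipative with domain $D(A)$ for all real $u$. If $s\mapsto e^{sB}Ae^{-sB}$ is locally Lipschitz from $\R$ to $L(D(A),\Hc)$, then the endpoint mappings $u\mapsto\Upsilon^u_Tx_0$ extend continuously to $L^1([0,T],\R)$, and the obstruction holds for $L^1$ controls.
\end{knowntheorem}

Later work has treated nonlinear equations (Chambrion and Thomann \cite{CT}, Dirr \cite{Dirr}) and, by dispersive methods, Schr\"odinger equations on $\R^d$ with arbitrary time-dependent potentials (Lampart \cite{Lampart}). For abstract systems with unbounded $B$ and $L^1$ controls, the theorem above is the most general result we know. Its Lipschitz hypothesis is used to apply Kato's theorem \cite{Kato} on generators of bounded variation. The question addressed here is how much of this hypothesis is needed.

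\subsection{Exact controllability in quantum control}

Exact controllability of bilinear Schr\"odinger equations has been obtained in Sobolev spaces on which $B$ is unbounded. See Beauchard and Laurent \cite{BL} and, for recent global results, Buffe, Duca, and Robert \cite{BDR} and Nersesyan \cite{Ner}. These spaces are smaller than the space $L^2$ whose norm is conserved.

Two other results are closer to our construction. Law and Eberly \cite{LE} steer any finite superposition of levels to the ground state by alternating two block-diagonal Hamiltonians; see also Bloch, Brockett, and Rangan \cite{BBR}. Boscain, Chambrion, and Sigalotti \cite{BCS} observe that, when the inverses of the couplings between consecutive levels are summable, every level can be approached with controls bounded in $L^1$. We know of no earlier system \eqref{eq:main} with unitary dynamics whose attainable set is the whole unit sphere of an infinite dimensional Hilbert space.

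\subsection{Main results}

\subsubsection{The obstruction under the Osgood condition}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. It is an \emph{Osgood modulus} if
\[
\int_0^1\frac{\mathrm{d}s}{\omega(s)}=\infty .
\]
For instance, a modulus equal to $s|\log s|^\alpha$ near $0$ is Osgood if and only if $\alpha\leq1$. We endow $D(A)$ with the norm $\|x\|_D=\|x\|+\|Ax\|$.

\begin{assumption}\label{ass}
There are constants $\kappa\geq0$ and $C_0>0$ such that
\begin{itemize}
\item[(A1.1)] $A$ generates a contraction semigroup on the Banach space $\X$;
\item[(A1.2)] $B$ generates a $C^0$ group with $\|e^{sB}\|\leq e^{\kappa|s|}$ and $e^{sB}D(A)\subset D(A)$ for all $s\in\R$;
\item[(A1.3)] $\|e^{-sB}Ae^{sB}x-Ax\|\leq C_0\,\omega(|s|)\|x\|_D$ for $|s|\leq1$ and $x\in D(A)$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:osgood}
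Let $(A,B)$ satisfy Assumption~\ref{ass} with an Osgood modulus $\omega$. Let $x_0\in\X$ and $T,L>0$.
\begin{itemize}
\item[$(i)$] For every real $u$, the operator $A+uB$ with domain $D(A)\cap D(B)$ is closable, and its closure generates a $C^0$ semigroup.
\item[$(ii)$] The mapping $u\mapsto(t\mapsto\Upsilon^u_tx_0)\in C([0,T],\X)$ has a unique continuous extension to $L^1([0,T],\R)$.
\item[$(iii)$] The set $\{\Upsilon^u_tx_0\mid 0\leq t\leq T,\ \|u\|_{L^1}\leq L\}$ is relatively compact. In particular the obstruction holds for $L^1$ controls.
\end{itemize}
Assertion $(iii)$ also holds for Radon measures, with the generalized propagator \eqref{eq:gen}.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof1}.
\end{proof}

\begin{remark}
The theorem of \cite{BCC} is the special case in which $\omega(s)=s$, $\X$ is a Hilbert space, and $A+uB$ is maximal dissipative on $D(A)$. It is asked in \cite[Section 3.2]{BCC} to what extent the Lipschitz hypothesis itself makes the closure of $A+uB$ a generator; only the skew-adjoint case with $D(A)\subset D(B)$ is treated there. Assertion $(i)$ answers this question.
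\end{remark}

The result survives bounded, and even nonlinear, perturbations of the control operator.

\begin{corollary}\label{cor:nonlinear}
Under the hypotheses of Theorem~\ref{thm:osgood}, let $f:\X\to\X$ be Lipschitz. For all $u,w\in L^1([0,T],\R)$, the problem $x'=Ax+u(t)Bx+w(t)f(x)$, $x(0)=x_0$, has a unique mild solution. The values of these solutions for $\|u\|_{L^1},\|w\|_{L^1}\leq L$ form a relatively compact set.
\end{corollary}
\begin{proof}
See Section~\ref{sec:proof1}.
\end{proof}

\subsubsection{Exact controllability beyond the Osgood condition}

For every modulus not covered by Theorem~\ref{thm:osgood}, both conclusions of the theorem of \cite{BCC} fail, although all its other hypotheses hold.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be a modulus that is not Osgood. There are skew-adjoint operators $A$ and $B$ in the complex Hilbert space $\Hc=\ell^2$ and a number $T_{\max}$ with the following properties.
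\begin{itemize}
\item[$(i)$] The pair $(A,B)$ satisfies Assumption~\ref{ass} with the modulus $\omega$. Moreover $D(A)\subset D(B)$, and $A+uB$ is skew-adjoint with domain $D(A)$ for every real $u$.
\item[$(ii)$] For any unit vectors $\psi_0,\psi_1\in\Hc$, there are $T\leq T_{\max}$ and a control $u:(0,T)\to\{-1,1\}$, piecewise constant on compact subintervals, that steers $\psi_0$ exactly to $\psi_1$. Precisely, $\Upsilon^{u_n}_T\psi_0\to\psi_1$ for \emph{every} sequence of piecewise constant controls $u_n$ converging to $u$ in $L^1([0,T],\R)$.
\item[$(iii)$] For some $T$ and $\psi_0$, the mapping $u\mapsto\Upsilon^u_T\psi_0$ has no continuous extension to $L^1([0,T],\R)$.
\end{itemize}
\end{theorem}
\begin{proof}
See Section~\ref{sec:sharp}.
\end{proof}

In particular, the Lipschitz hypothesis of \cite{BCC} can be neither removed nor replaced by H\"older continuity of any order less than one.

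\subsubsection{Conservative systems without commutator hypotheses}

In view of Theorem~\ref{thm:sharp}$(iii)$, one may ask whether well-posedness alone implies the obstruction. Let $A$ and $B$ be skew-symmetric on a dense subspace $\Dc$ of a separable Hilbert space $\Hc$. Given $(a,b)\in L^1([0,T],\R^2)$, a \emph{weak solution} of $\psi'=(aA+bB)\psi$ is a weakly continuous $\psi:[0,T]\to\Hc$ such that
\begin{equation}\label{eq:weak}
\langle f,\psi(t)-\psi(0)\rangle=-\int_0^t\langle (a(s)A+b(s)B)f,\psi(s)\rangle\dd s\qquad(f\in\Dc,\ 0\leq t\leq T).
\end{equation}
We say that $(a,b)$ has the \emph{uniqueness property} if two weak solutions that agree at one time agree at all times. System \eqref{eq:main} corresponds to $(a,b)=(1,u)$. Pairs in which $a$ may vanish describe impulsive controls after a change of time.

\begin{theorem}\label{thm:unique}
In this setting the following hold, the hypotheses being made for every $T>0$.
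\begin{itemize}
\item[$(i)$] Let $1<p\leq\infty$. If $(1,u)$ has the uniqueness property for all $u\in L^p$, then weak solutions define a unitary propagator $\Upsilon^u$, and the obstruction holds for $L^p$ controls.
\item[$(ii)$] If every bounded pair $(a,b)$ with $a\geq0$ has the uniqueness property, then the same is true for $L^1$ controls.
\item[$(iii)$] Assertion $(i)$ is false for $p=1$. There are skew-adjoint $A$ and $B$ such that $(1,u)$ has the uniqueness property for all $u\in L^1$ and the endpoint mappings are continuous on $L^1$, but the obstruction fails for $L^1$ controls.
\end{itemize}
\end{theorem}
\begin{proof}
See Section~\ref{sec:unique}.
\end{proof}

\begin{remark}
In the example proving $(iii)$, the domain $D(A)$ is neither contained in $D(B)$ nor invariant under $e^{sB}$. We do not know whether continuity of the endpoint mappings on $L^1$ implies the obstruction under these two additional hypotheses.
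\end{remark}

\subsection{Contents}

Section~\ref{sec:osgood} constructs the propagators under the Osgood condition and proves Theorem~\ref{thm:osgood}. Section~\ref{sec:sharp} builds the exactly controllable system. Section~\ref{sec:unique} deals with weak solutions of conservative systems, and Section~\ref{sec:examples} gives examples. The appendix fixes notation and states the classical results used.

\section{Well-posedness and compactness under the Osgood condition}\label{sec:osgood}

In this section $(A,B)$ satisfies Assumption~\ref{ass} with an Osgood modulus, and $T,L>0$ are fixed. The letter $C$ denotes constants that depend only on $T$, $L$, $\kappa$, $C_0$, and $\omega$. By concavity, $\omega$ is subadditive and $s/\omega(s)$ is nondecreasing.

\subsection{Interaction framework}

As in \cite{BCC}, we put $x(t)=e^{v(t)B}y(t)$ with $v'=u$. Formally this turns \eqref{eq:main} into
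\[
y'=\Ac(v(t))y,\qquad \Ac(r):=e^{-rB}Ae^{rB}.
\]
Let $\gamma=C_0+\kappa/\omega(1)$. Since $Ae^{sB}=e^{sB}\Ac(s)$, and $|s|\leq\omega(|s|)/\omega(1)$ for $|s|\leq1$, we have
\begin{equation}\label{eq:Dnorm}
\|e^{tA}x\|_D\leq\|x\|_D,\qquad \|e^{sB}x\|_D\leq e^{\gamma\omega(|s|)}\|x\|_D\qquad(t\geq0,\ |s|\leq1).
\end{equation}
From $\Ac(r)-\Ac(r')=e^{-r'B}(\Ac(r-r')-A)e^{r'B}$ we then get
\begin{equation}\label{eq:mod}
\|(\Ac(r)-\Ac(r'))x\|\leq C\omega(|r-r'|)\|x\|_D\qquad(|r|,|r'|\leq L).
\end{equation}
In particular, $s\mapsto e^{sB}x$ is continuous in $D(A)$ for $x\in D(A)$.

Let $\Vc_L$ be the set of right-continuous $v:[0,T]\to[-L,L]$ with total variation $\TV(v)\leq L$, endowed with the $L^1$ distance. It is compact by Helly's theorem, and step functions are dense in it. For a step function $v\in\Vc_L$, let $Y^v_{t,s}$ be the propagator obtained by composing the semigroups $e^{\tau\Ac(r)}=e^{-rB}e^{\tau A}e^{rB}$. Then $e^{v(t)B}Y^v_{t,s}e^{-v(s)B}$ is a product of factors $e^{\tau A}$ and $e^{hB}$, where $h$ runs through the jumps of $v$ in $(s,t]$. Hence $\|Y^v_{t,s}\|\leq C$, and $Y^v_{t,s}$ preserves $D(A)$. For step functions $v,w\in\Vc_L$ and $x\in D(A)$, Duhamel's formula and \eqref{eq:mod} give
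\begin{equation}\label{eq:duhamel}
\|Y^w_{t,0}x-Y^v_{t,0}x\|\leq C\int_0^T\omega(|w(r)-v(r)|)\,\|Y^v_{r,0}x\|_D\dd r .
\end{equation}

\subsection{Approximation on a shrinking mesh}

When $\omega$ is not Lipschitz, \eqref{eq:Dnorm} gives no bound on $\|Y^v_{r,0}x\|_D$ that is uniform on $\Vc_L$. We therefore replace $v$ by a step function whose mesh shrinks as the graph norm grows. Regularizing a rough coefficient at a scale adapted to the frequency is an idea of Colombini, De Giorgi, and Spagnolo \cite{CDS}. Here the Osgood condition ensures that the shrinking steps still cover the whole interval.

\begin{lemma}\label{lem:mesh}
For every $\eps\in(0,1]$ there is $\Lambda_\eps$ with the following property. For each $v\in\Vc_L$ there is a step function $\bar v\in\Vc_L$ such that, for all $x\in D(A)$,
\begin{equation}\label{eq:mesh}
\sup_{t\leq T}\|Y^{\bar v}_{t,0}x\|_D\leq\Lambda_\eps\|x\|_D,\qquad
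\int_0^T\omega(|v-\bar v|)\,\|Y^{\bar v}_{t,0}x\|_D\dd t\leq C\eps\|x\|_D .
\end{equation}
\end{lemma}

\begin{proof}
Define $\eps_0=\eps$ and $\eps_{k+1}=\eps_ke^{-4\gamma\omega(\eps_k)}$. This sequence decreases to $0$. Since $s/\omega(s)$ is nondecreasing,
\[
\int_{\eps_{k+1}}^{\eps_k}\frac{\mathrm{d}s}{\omega(s)}\leq\frac{\eps_k}{\omega(\eps_k)}\log\frac{\eps_k}{\eps_{k+1}}=4\gamma\eps_k ,
\]
so the Osgood condition gives $\sum\eps_k=\infty$. Put $s_k=\sum_{j<k}\eps_j$ and fix $N$, independent of $v$, with $s_N>T+L$.

Let $\sigma(t)$ be $t$ plus the variation of $v$ on $[0,t]$. This function is increasing and right-continuous. The sets $I_k=\sigma^{-1}([s_k,s_{k+1}))$, $k<N$, are intervals that partition $[0,T]$, and each nonempty $I_k$ contains its left endpoint $t_k$. Set $\bar v=v(t_k)$ on $I_k$. Then $\bar v\in\Vc_L$, the length of $I_k$ is at most $\eps_k$, and $|v-\bar v|\leq\eps_k$ on $I_k$.

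If $I_k$ and $I_m$ are consecutive nonempty intervals, the jump $h$ of $\bar v$ at $t_m$ satisfies $|h|\leq\eps_k+\dots+\eps_m$. Splitting $h$ accordingly and using \eqref{eq:Dnorm}, we see that the norm of $e^{hB}$ on $D(A)$ is at most $\exp(\gamma\sum_{j=k}^m\omega(\eps_j))$. Each index $j$ is involved in at most two jumps. Thus, for $t\in I_k$,
\[
\|Y^{\bar v}_{t,0}x\|_D\leq C\exp\Big(2\gamma\sum_{j\leq k}\omega(\eps_j)\Big)\|x\|_D
=C\Big(\frac{\eps}{\eps_{k+1}}\Big)^{1/2}\|x\|_D\leq C\Big(\frac{\eps}{\eps_k}\Big)^{1/2}\|x\|_D .
\]
This proves the first estimate, with $\Lambda_\eps=C(\eps/\eps_N)^{1/2}$. It also bounds the integral in \eqref{eq:mesh} by $C\eps^{1/2}\|x\|_D\sum_k\eps_k^{1/2}\omega(\eps_k)$. Finally,
\[
\eps_k^{1/2}-\eps_{k+1}^{1/2}=\eps_k^{1/2}\big(1-e^{-2\gamma\omega(\eps_k)}\big)\geq2\gamma e^{-2\gamma\omega(1)}\eps_k^{1/2}\omega(\eps_k),
\]
so this sum is at most $C\eps^{1/2}$.
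\end{proof}

\subsection{Continuity}

\begin{proposition}\label{prop:cont}
For each $x\in\X$, the mapping $v\mapsto Y^vx\in C(\Delta_T,\X)$ extends continuously from step functions to $\Vc_L$. For every compact $K\subset\X$, the set
\begin{equation}\label{eq:compact}
\{e^{rB}Y^v_{t,s}e^{r'B}x\mid x\in K,\ v\in\Vc_L,\ (s,t)\in\Delta_T,\ |r|,|r'|\leq L\}
\end{equation}
is compact.
\end{proposition}

\begin{proof}
Let $v,w\in\Vc_L$ be step functions and $x\in D(A)$. Apply \eqref{eq:duhamel} to the pairs $(v,\bar v)$ and $(w,\bar v)$, and use $\omega(|w-\bar v|)\leq\omega(|w-v|)+\omega(|v-\bar v|)$. Lemma~\ref{lem:mesh} and Jensen's inequality give
\[
\|Y^w_{t,s}x-Y^v_{t,s}x\|\leq C\Big(\eps+\Lambda_\eps T\,\omega\big(\|w-v\|_{L^1}/T\big)\Big)\|x\|_D
\]
for $s=0$. The same proof applies on $[s,T]$ with the same constants. As $\eps$ is arbitrary, $v\mapsto Y^vx$ is uniformly continuous on step functions. The bound $\|Y^v_{t,s}\|\leq C$ extends this to all $x\in\X$, which proves the first claim. The same bound shows that the expression in \eqref{eq:compact} is jointly continuous in all its parameters, and these range over a compact set.
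\end{proof}

The extensions obtained for different $L$ agree, and they inherit the identity $Y^v_{t,r}Y^v_{r,s}=Y^v_{t,s}$. For a finite signed Radon measure $u$ on $[0,T]$, we follow \cite{BCC} and define
\begin{equation}\label{eq:gen}
\Upsilon^u_{t,s}=e^{v(t)B}Y^v_{t,s}e^{-v(s)B},\qquad v(t)=u((0,t]).
\end{equation}

\subsection{Constant controls}

\begin{proposition}\label{prop:gen}
Assertion $(i)$ of Theorem~\ref{thm:osgood} holds. For piecewise constant $u$, formula \eqref{eq:gen} gives the usual propagator.
\end{proposition}

\begin{proof}
Let $\Dc=D(A)\cap D(B)$. For $g\in D(A)$, the vector $g_r=\int_0^re^{sB}g\dd s$ belongs to $\Dc$, satisfies $Bg_r=e^{rB}g-g$, and $g_r/r\to g$ in $D(A)$ as $r\to0$. So $\Dc$ is a core for $A$, which settles the case $u=0$.

Let $u\neq0$ and $\lambda>\kappa|u|$. The operator $A+uB-\kappa|u|$ is dissipative on $\Dc$. By the Lumer--Phillips theorem, it suffices to show that any $\phi\in\X^*$ vanishing on $(\lambda-A-uB)\Dc$ is zero. Applying $\phi$ to $(\lambda-A-uB)g_{ut}$ and differentiating gives
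\begin{equation}\label{eq:phi}
\frac{d}{dt}\phi(e^{utB}g)=\phi\big((\lambda-A)e^{utB}g\big)\qquad(g\in D(A)).
\end{equation}
Take $T=1$, $L=|u|$, $v(t)=ut$, and let $\bar v$ be given by Lemma~\ref{lem:mesh}. For $x\in D(A)$, the curve $y(t)=Y^{\bar v}_{t,0}x$ is continuous in $D(A)$ and piecewise $C^1$ in $\X$. By \eqref{eq:phi}, the function $F(t)=\phi(e^{utB}y(t))$ satisfies
\[
F'=\lambda F+\phi\big(e^{utB}(\Ac(\bar v)-\Ac(v))y\big).
\]
By \eqref{eq:mod} and \eqref{eq:mesh}, $F(1)-e^\lambda\phi(x)=O(\eps)$. On the other hand, $\bar v$ is monotone, starts at $0$, and stays between $0$ and $u$. So $e^{uB}Y^{\bar v}_{1,0}$ is a product of contractions and of factors $e^{hB}$ with $\sum|h|=|u|$, and $|F(1)|\leq e^{\kappa|u|}\|\phi\|\|x\|$. Letting $\eps\to0$ gives $e^\lambda\|\phi\|\leq e^{\kappa|u|}\|\phi\|$, hence $\phi=0$.

Now let the control be constant on $[s,t]$, and put $\tau=t-s$. Replace $v$ on $[s,t]$ by the step function that agrees with it at $n+1$ equally spaced points. The right-hand side of \eqref{eq:gen} becomes $(e^{\tau uB/n}e^{\tau A/n})^n$. As $n\to\infty$, this converges strongly to $\Upsilon^u_{t,s}$ by Proposition~\ref{prop:cont}, and to $e^{\tau\overline{A+uB}}$ by Trotter's formula.
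\end{proof}

\subsection{The attainable set}\label{sec:proof1}

\begin{proof}[Proof of Theorem~\ref{thm:osgood}]
Assertion $(i)$ has just been proved. If $u_n\to u$ in $L^1$, the primitives converge uniformly and stay in some $\Vc_L$. So \eqref{eq:gen} is a continuous extension by Proposition~\ref{prop:cont}, and it is unique by density. If $u$ is a measure of total variation at most $L$, then $v\in\Vc_L$ and $\Upsilon^u_tx_0$ lies in the set \eqref{eq:compact} with $K=\{x_0\}$. Taking the union over integers $T$ and $L$ gives the obstruction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonlinear}]
We use the iteration argument employed for $B=0$ in \cite{BCC,Dirr}. A mild solution is a continuous fixed point of
\[
\Phi(x)(t)=\Upsilon^u_tx_0+\int_0^tw(s)\Upsilon^u_{t,s}f(x(s))\dd s .
\]
Let $x^0\equiv x_0$ and $x^{n+1}=\Phi(x^n)$, and let $\ell$ be the Lipschitz constant of $f$. By induction, $\sup_t\|x^{n+1}(t)-x^n(t)\|\leq C'(C\ell L)^n/n!$, with $C'$ independent of $(u,w)$. So $x^n$ converges to a solution, uniformly in $(t,u,w)$. Uniqueness follows from Gronwall's lemma.

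Suppose that $x^n$ takes its values in a compact set $K_n$ independent of $(u,w)$. By Proposition~\ref{prop:cont}, the vectors $\pm\Upsilon^u_{t,s}f(x^n(s))$ lie in a fixed compact set. The integral above lies in $L$ times the closed convex hull of that set, which is compact by Mazur's theorem. So $x^{n+1}$ also takes its values in a fixed compact set. By uniform convergence, the values of the solutions form a totally bounded set.
\end{proof}

\section{An exactly controllable system}\label{sec:sharp}

\subsection{The operators}\label{sec:operators}

Let $\omega$ be any modulus, and let $(e_k)_{k\geq0}$ be the canonical basis of $\Hc=\ell^2$. Put $\mu_k=(k+1)^4$. For $k\geq1$, put
\[
\delta_k=8k^3+8k,\qquad\bar\beta_k=\min\{k^2,\,k^4\omega(k^{-3})\},
\]
so that $\delta_k=\mu_k-\mu_{k-2}$ for $k\geq2$. Let $\beta_0=0$ and, for $k\geq1$, let $\beta_k$ be the largest number in $(0,\bar\beta_k]$ such that
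\begin{equation}\label{eq:tuning}
\delta_k/\beta_k\in\tfrac12+\Z .
\end{equation}
Then $1/\beta_k\leq1/\bar\beta_k+1/\delta_k\leq2/\bar\beta_k$. Moreover,
\[
\int_{(k+1)^{-3}}^{k^{-3}}\frac{\mathrm{d}s}{\omega(s)}\geq\frac{3}{16k^4\omega(k^{-3})}.
\]
Therefore
\begin{equation}\label{eq:sum}
\sum_{k\geq1}\frac1{\beta_k}<\infty\qquad\text{if $\omega$ is not Osgood.}
\end{equation}

Let $E_0=\C e_0$ and $E_k=\mathrm{span}(e_{k-1},e_k)$ for $k\geq1$, and let $P_k$ be the orthogonal projection on $E_k$. Let $J_0=0$. For $k\geq1$, let $J_ke_{k-1}=e_k$, $J_ke_k=-e_{k-1}$, and $J_k=0$ on $E_k^\perp$. The $E_k$ with $k$ even form an orthogonal decomposition of $\Hc$, and so do those with $k$ odd. Define
\[
M_\pm=\sum_{(-1)^k=\pm1}\rmi\mu_kP_k,\qquad F_\pm=\sum_{(-1)^k=\pm1}\beta_kJ_k,\qquad G_\pm=M_\pm+F_\pm,
\]
and
\[
A=\tfrac12(G_++G_-),\qquad B=\tfrac12(G_+-G_-).
\]
Thus $A\pm B=G_\pm$. On a block $E_k$ of the corresponding parity, $e^{tG_\pm}$ is $e^{\rmi\mu_kt}$ times the rotation of angle $\beta_kt$.

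Let $\Hc_r$ be the space of sequences with $\sum(k+1)^{2r}|x_k|^2<\infty$. We take $D(A)=\Hc_4$ and $D(B)=\Hc_3$. A band matrix is \emph{of order $r$} if the entries of its $k$th row are $O((k+1)^r)$. Such a matrix is bounded from $\Hc_{q+r}$ to $\Hc_q$ for every $q$.

\begin{proposition}\label{prop:hyp}
The operators $A$ and $B$ are skew-adjoint and satisfy assertion $(i)$ of Theorem~\ref{thm:sharp}.
\end{proposition}

\begin{proof}
The matrices $M_++M_-$ and $M_+-M_-$ are diagonal. Their entries have moduli $\mu_{k+1}+\mu_k\asymp(k+1)^4$ and $\mu_{k+1}-\mu_k\asymp(k+1)^3$ respectively, while $F_\pm$ are of order $2$. By the Kato--Rellich theorem, $B$ is skew-adjoint on $\Hc_3$ and $A+uB$ is skew-adjoint on $\Hc_4$ for every real $u$.

Likewise, the matrix of $(\rmi B)^m$ is a diagonal matrix with entries of modulus $\asymp(k+1)^{3m}$ plus a symmetric matrix of order $3m-1$. It is therefore self-adjoint on $\Hc_{3m}$, whence $D(B^m)=\Hc_{3m}$. So $e^{sB}$ is bounded on each $\Hc_{3m}$, uniformly in $s$, and by interpolation also on $\Hc_4$. This proves (A1.2).

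Let $|\!|\!|\cdot|\!|\!|$ be the norm of $L(\Hc_4,\Hc)$. If $Z$ is a band matrix of order $4$, differentiating $e^{-sB}Ze^{sB}x$ for finitely supported $x$ gives
\begin{equation}\label{eq:Z}
|\!|\!|e^{-sB}Ze^{sB}-Z|\!|\!|\leq C\min\big\{|\!|\!|Z|\!|\!|,\ |s|\,|\!|\!|[Z,B]|\!|\!|\big\}.
\end{equation}
Given $0<|s|\leq1$, let $n=\lfloor|s|^{-1/3}\rfloor$ and write $A=Z_1+Z_2+Z_3$, where
\[
Z_1=\tfrac12(M_++M_--F_+-F_-),\qquad Z_2=\sum_{k\leq n}\beta_kJ_k,\qquad Z_3=\sum_{k>n}\beta_kJ_k .
\]
Since $M_+$ commutes with $M_-$, and $M_\pm$ with $F_\pm$, expanding the commutator gives $[Z_1,B]=\frac12[F_+,F_-]$. This matrix is of order $4$. Since $B$ is of order $3$ and $\beta_k\leq k^4\omega(k^{-3})$,
\[
|\!|\!|[Z_2,B]|\!|\!|\leq C\max_{1\leq k\leq n}\frac{\beta_k}{k}\leq C\frac{\omega(|s|)}{|s|},\qquad
|\!|\!|Z_3|\!|\!|\leq C\sup_{k>n}\frac{\beta_k}{k^4}\leq C\omega(|s|).
\]
Applying \eqref{eq:Z} to the three terms proves (A1.3).
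\end{proof}

\subsection{Finitely supported states}

Let $V_n=\mathrm{span}(e_0,\dots,e_n)$. Following the scheme of Law and Eberly \cite{LE}, we empty the levels one at a time, starting from the top. With a single real control we cannot choose the phase of a pulse. Condition \eqref{eq:tuning} compensates for this.

\begin{lemma}\label{lem:empty}
Let $n\geq1$, and let $(G,G')=(G_+,G_-)$ if $n$ is even and $(G,G')=(G_-,G_+)$ if $n$ is odd. Put $\tau=\pi/\beta_{n+1}$. For every $x\in V_n$ there are $t\in[0,5\pi/(2\beta_n)]$ and $t'\in[0,\pi/\beta_n]$ such that
\[
e^{t'G}e^{\tau G'}e^{tG}x\in V_{n-1}.
\]
\end{lemma}

\begin{proof}
Let $y=y(t)=e^{tG}x$ and $z=e^{\tau G'}y$. The group $e^{tG}$ preserves $V_n$. The operator $e^{\tau G'}$ preserves $V_{n-1}$ and equals $-e^{\rmi\mu_{n+1}\tau}$ on $E_{n+1}$. Hence $z\in V_n$. With $\theta=\beta_{n-1}\tau$ and $y_{-1}=0$,
\[
z_n=-e^{\rmi\mu_{n+1}\tau}y_n,\qquad z_{n-1}=e^{\rmi\mu_{n-1}\tau}(y_{n-1}\cos\theta+y_{n-2}\sin\theta).
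\]
By \eqref{eq:tuning}, $e^{\rmi(\mu_{n+1}-\mu_{n-1})\tau}=\pm\rmi$. So $\mathrm{Im}(\bar z_{n-1}z_n)=\pm g(t)$, where
\[
g(t)=\cos\theta\ \mathrm{Re}(\bar y_{n-1}y_n)+\sin\theta\ \mathrm{Re}(\bar y_{n-2}y_n).
\]
A direct computation in $E_n$ gives
\[
\mathrm{Re}(\bar y_{n-1}y_n)=\tfrac12(|x_{n-1}|^2-|x_n|^2)\sin(2\beta_nt)+\mathrm{Re}(\bar x_{n-1}x_n)\cos(2\beta_nt).
\]
For $n\geq2$, the function $\mathrm{Re}(\bar y_{n-2}y_n)$ is a sum of sinusoids with frequencies $\delta_n\pm\beta_n\pm\beta_{n-2}$, each at least $8n^3-2n^2\geq2\beta_n$. Thus $g$ is a sum of five real sinusoids, possibly zero, with frequencies $\nu_j\geq2\beta_n$. The $j$th one changes sign under translation by $\pi/\nu_j$, so
\[
\sum_{\eta\in\{0,1\}^5}g\Big(\sum_{j=1}^5\eta_j\frac{\pi}{\nu_j}\Big)=0 .
\]
By the intermediate value theorem, $g$ vanishes at some $t\in[0,5\pi/(2\beta_n)]$. For this $t$, the pair $(z_{n-1},z_n)$ is a complex multiple of a real vector. A rotation by a suitable angle $\beta_nt'\in[0,\pi]$ then cancels its second coordinate.
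\end{proof}

From now on $\omega$ is not Osgood. Let $\Theta$ be the antiunitary involution $(\Theta x)_k=(-1)^k\bar x_k$. It fixes $e_0$ and anticommutes with $G_\pm$, so that $\Theta e^{tG_\pm}=e^{-tG_\pm}\Theta$.

\begin{corollary}\label{cor:finite}
There are signs $\sigma_j$ and positive numbers $T_j$, $j\geq0$, with $T_*:=\sum T_j<\infty$, such that every unit vector $x\in V_N$, for any $N$, can be written as
\begin{equation}\label{eq:word}
x=e^{\tau_{3N}G_{\sigma_{3N}}}\cdots e^{\tau_1G_{\sigma_1}}e^{\tau_0G_{\sigma_0}}e_0,\qquad 0\leq\tau_j\leq T_j .
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:empty} to $\Theta x$ for $n=N,\dots,1$ in turn. The result is a unit multiple of $e_0$. Since $G_+e_0=\rmi e_0$, the group $e^{tG_+}$ takes it to $e_0$ in time at most $2\pi$. Numbering the factors from the last one applied, we get
\[
e^{\tau_0G_{\sigma_0}}\cdots e^{\tau_{3N}G_{\sigma_{3N}}}\Theta x=e_0 .
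\]
The signs do not depend on $x$ or $N$. The bounds are $T_0=2\pi$, $T_{3n-2}=\pi/\beta_n$, $T_{3n-1}=\pi/\beta_{n+1}$, and $T_{3n}=5\pi/(2\beta_n)$, and they are summable by \eqref{eq:sum}. Applying $\Theta$ and inverting the product gives \eqref{eq:word}.
\end{proof}

\subsection{Arbitrary states}

For a piecewise constant control $w$ and $f\in D(A)$, the identity $\Upsilon^w_{t,s}f-f=\int_s^t\Upsilon^w_{t,r}(A+w(r)B)f\dd r$ gives
\begin{equation}\label{eq:short}
\|\Upsilon^w_{t,s}f-f\|\leq(t-s)\|Af\|+\|Bf\|\int_s^t|w| .
\end{equation}
The same bound holds for $(\Upsilon^w_{t,s})^*$, since this operator is the inverse of the unitary operator $\Upsilon^w_{t,s}$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assertion $(i)$ is Proposition~\ref{prop:hyp}. We prove $(ii)$ in two steps, with $T_{\max}=2T_*$.

\emph{Construction of the trajectory.} Choose unit vectors $x^N\in V_N$ converging to $\psi_1$. Let $\tau^N_j$ be the corresponding times in \eqref{eq:word}, with $\tau_j^N=0$ for $j>3N$. Along a diagonal subsequence, $\tau^N_j\to\tau_j\in[0,T_j]$ for every $j$. Let $\phi$ be the trajectory from $e_0$ whose control takes the values $\sigma_0,\sigma_1,\dots$ during the successive times $\tau_0,\tau_1,\dots$. It is defined up to the time $T'=\sum\tau_j\leq T_*$.

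Let $\phi_j$ be the state after the first $j$ arcs, and let $\phi^N_j$ be the corresponding state for the times $\tau^N_i$. Then $\phi^N_j\to\phi_j$ as $N\to\infty$. For $f\in D(A)$, the adjoint form of \eqref{eq:short} gives
\[
|\langle f,x^N-\phi^N_j\rangle|\leq(\|Af\|+\|Bf\|)\sum_{i\geq j}T_i .
\]
In the limit, the same bound holds for $|\langle f,\psi_1-\phi_j\rangle|$. Up to a factor $2$, it also holds with $\phi_j$ replaced by any later state $\phi(t)$. So $\phi(t)\to\psi_1$ weakly as $t\to T'$. All these vectors have norm one, so the convergence is strong.

Apply the same construction to the target $\Theta\psi_0$, and let $\tilde\phi$ be the resulting trajectory, of duration $T''$. Then $t\mapsto\Theta\tilde\phi(T''-t)$ is a trajectory from $\psi_0$ to $e_0$, with the reversed control. Concatenate the two, and put $T=T'+T''$. We obtain a control $u:(0,T)\to\{-1,1\}$, piecewise constant on compact subintervals, and a curve $\psi\in C([0,T],\Hc)$ such that
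\[
\psi(0)=\psi_0,\qquad\psi(T)=\psi_1,\qquad\psi(t)=\Upsilon^u_{t,s}\psi(s)\quad(0<s\leq t<T).
\]

\emph{Convergence of all approximations.} Let $u_n\to u$ in $L^1$, with $u_n$ piecewise constant, and let $0<\delta<T/2$. For $f\in D(A)$, the curve $\Upsilon^u_{t,\delta}f$ is bounded in $D(A)$ on $[\delta,T-\delta]$. Duhamel's formula then gives $\Upsilon^{u_n}_{T-\delta,\delta}f\to\Upsilon^u_{T-\delta,\delta}f$, and by density this holds for all $f\in\Hc$. By unitarity and \eqref{eq:short}, for any $f_0,f_1\in D(A)$,
\begin{align*}
\limsup_{n\to\infty}\|\Upsilon^{u_n}_T\psi_0-\psi_1\|\leq{}&\|\psi(\delta)-\psi_0\|+\|\psi(T-\delta)-\psi_1\|\\
&+\sum_{i=0,1}\big(2\|\psi_i-f_i\|+\delta\|Af_i\|+\delta\|Bf_i\|\big).
\end{align*}
Letting $\delta\to0$, and then $f_i\to\psi_i$, proves $(ii)$.

For $(iii)$, take $x=e_N$ in \eqref{eq:word}, with $N$ even, and extend the control to $[0,T_*]$ by the value $1$. Call this control $u_N$. Along a subsequence each $\tau^N_j$ converges, and so does $\sum_j\tau^N_j$ by dominated convergence. Then $u_N$ converges almost everywhere, hence in $L^1$. But $\Upsilon^{u_N}_{T_*}e_0$ is a unit vector of $E_N$, so these endpoints have no convergent subsequence.
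\end{proof}

\section{Conservative systems without commutator hypotheses}\label{sec:unique}

Here $A$ and $B$ are skew-symmetric on a dense subspace $\Dc$ of a separable Hilbert space $\Hc$.

\subsection{Uniqueness implies compactness}

We deduce strong convergence from conservation of the norm, as DiPerna and Lions \cite{DL} do for transport equations.

\begin{lemma}\label{lem:norm}
If $(a,b)$ has the uniqueness property, then for every $t_0$ and $x\in\Hc$ there is a weak solution with $\psi(t_0)=x$. Every weak solution has constant norm, and hence is strongly continuous.
\end{lemma}

\begin{proof}
Let $(f_j)$ be dense in $\Dc$ for the norm $\|f\|+\|Af\|+\|Bf\|$, and let $Q_m$ be the orthogonal projection on $\mathrm{span}(f_1,\dots,f_m)$. In this span, the solution of $\psi_m'=Q_m(aA+bB)\psi_m$ with $\psi_m(t_0)=Q_mx$ has constant norm. It satisfies \eqref{eq:weak} for $f=f_j$ when $j\leq m$. By the Arzel\`a--Ascoli theorem, a subsequence converges weakly, uniformly in time. The limit is a weak solution with $\psi(t_0)=x$ and $\|\psi(t)\|\leq\|x\|$. By uniqueness, every weak solution therefore satisfies $\|\psi(t)\|\leq\|\psi(t_0)\|$ for all $t$ and $t_0$.
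\end{proof}

Weak solutions thus define a unitary propagator. If a constant pair $(1,u)$ has the uniqueness property, then $A+uB$ is essentially skew-adjoint on $\Dc$. Indeed, if $(A+uB)^*\phi=\pm\phi$, then $e^{\mp t}\phi$ is a weak solution, so $\phi=0$. Consequently this propagator is the usual one for piecewise constant controls.

\begin{lemma}\label{lem:stab}
Let $(a_n,b_n)\to(a,b)$ weakly in $L^1$, all these pairs having the uniqueness property. Let $\psi_n$ and $\psi$ be the solutions with initial value $\psi_0$. If $t_n\to t$, then $\psi_n(t_n)\to\psi(t)$ strongly.
\end{lemma}

\begin{proof}
By the Dunford--Pettis theorem, the pairs $(a_n,b_n)$ are uniformly integrable. So the functions $\langle f,\psi_n\rangle$ are equicontinuous for $f\in\Dc$, and by density for every $f\in\Hc$. Any subsequence has a further subsequence along which they converge uniformly for every $f$. We can then pass to the limit in \eqref{eq:weak}, and uniqueness identifies the limit with $\psi$. Thus $\psi_n(t_n)\to\psi(t)$ weakly. By Lemma~\ref{lem:norm}, all these vectors have norm $\|\psi_0\|$.
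\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}, assertions $(i)$ and $(ii)$]
For $p>1$, closed balls of $L^p([0,T],\R)$ are sequentially compact for weak convergence in $L^1$. By Lemma~\ref{lem:stab}, the set $\{\Upsilon^u_t\psi_0\mid t\leq T,\ \|u\|_{L^p}\leq L\}$ is compact. This proves $(i)$.

Now let $\|u\|_{L^1}\leq L$. Put $s(t)=t+\int_0^t|u|$ and
\[
(a,b)(s(t))=\frac{(1,u(t))}{1+|u(t)|}.
\]
Both $s$ and its inverse are absolutely continuous, so this change of time is a bijection between the weak solutions for $(1,u)$ and those for $(a,b)$. In particular $(1,u)$ has the uniqueness property. Extended by zero to $[0,T+L]$, the pair $(a,b)$ belongs to the set $\{a\geq0,\ a+|b|\leq1\}$, which is weakly sequentially compact in $L^1$. Lemma~\ref{lem:stab} gives $(ii)$.
\end{proof}

The hypothesis of $(ii)$ can be checked by the commutator method of \cite{DL}.

\begin{proposition}\label{prop:res}
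Let $A$ be skew-adjoint, let $B$ be skew-symmetric on $\Dc=D(A)$, and put $R_\eps=(1-\eps A)^{-1}$. Suppose that $\|[B,R_\eps]f\|\leq C\|f\|$ for $f\in\Dc$ and $0<\eps\leq1$. Then the obstruction holds for $L^1$ controls.
\end{proposition}

\begin{proof}
By the closed graph theorem, $B$ is bounded from $D(A)$ to $\Hc$. Let $C_\eps$ be the bounded extension of $[B,R_\eps]$. As $\eps\to0$, we have $C_\eps f\to0$ for $f\in D(A)$, hence for all $f\in\Hc$. Let $\psi$ be a weak solution for some pair $(a,b)$. Testing \eqref{eq:weak} with $R_\eps^*f$ shows that $\psi_\eps=R_\eps\psi$ is absolutely continuous and
\[
\psi_\eps'=(aA+bB)\psi_\eps-bC_\eps\psi .
\]
So the variation of $\|\psi_\eps\|^2$ is at most $2\int|b|\,\|\psi\|\,\|C_\eps\psi\|$, which tends to $0$ by dominated convergence. Hence every weak solution has constant norm. By linearity this gives the uniqueness property, and Theorem~\ref{thm:unique}$(ii)$ applies.
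\end{proof}

\subsection{A well-posed system without the obstruction}

Let $\h=\C\xi\oplus\bigoplus_{k\in\Z\setminus\{0\}}\h_k$, where each $\C\xi\oplus\h_k$ is a copy of $L^2((-1,1),\mathrm{d}\lambda/2)$ in which $\xi$ is the constant function $1$. Let $S_k$ be multiplication by $\rmi\lambda$ on this copy, and $0$ on the other $\h_j$. Then $S_k$ is skew-adjoint, $\|S_k\|\leq1$, and
\[
\langle\xi,e^{\theta S_k}\xi\rangle=\frac{\sin\theta}{\theta}.
\]
For $k\geq1$ let $I_{\pm k}=\pm[2^{-k},\frac32\,2^{-k}]$. Put $S(z)=4^{|k|}S_k$ for $z\in I_k$, and $S(z)=0$ elsewhere. In $\Hc=L^2(\R,\h)$, let $A$ be multiplication by $S(z)$, let $B=-\partial_z$, and let $\Dc=D(A)\cap D(B)$. Both operators are skew-adjoint. The space $\Dc$ is dense, since it contains $\chi f$ for $f\in\h_k$ and $\chi\in C_c^\infty(\R)$, and $\chi\xi$ for $\chi\in C_c^\infty(\R\setminus\{0\})$.

\begin{proof}[Proof of Theorem~\ref{thm:unique}, assertion $(iii)$]
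\emph{Uniqueness.} Let $u\in L^1$ and $v(t)=\int_0^tu$. Let $\psi$ be a weak solution, and put $\phi(t,y)=\psi(t,y+v(t))$. With the test functions above, \eqref{eq:weak} becomes a family of scalar transport equations, which we integrate along characteristics. For almost every $y$, we obtain $\phi(\cdot,y)\in L^2([0,T],\h)$ and
\begin{equation}\label{eq:fibre}
\frac{d}{dt}\langle f,\phi(t,y)\rangle=-\langle S(y+v(t))f,\phi(t,y)\rangle
\end{equation}
in the sense of distributions. This holds on $(0,T)$ for $f\in\h_k$, and outside $Z_y=\{t\mid y+v(t)=0\}$ for $f=\xi$.

The absolutely continuous function $v$ maps to a null set the times at which it has no finite nonzero derivative. So, for almost every $y$, the set $Z_y$ is a finite subset of $(0,T)$, and $v$ has a finite nonzero derivative at each of its points. Fix such a $y$. Outside $Z_y$ the operator $S(y+v(t))$ is locally bounded. There $\phi$ is, after modification on a null set, a strong solution with locally constant norm.

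Let $t$ tend to $t_0\in Z_y$ from one side, say the one on which $y+v(t)>0$. Since $y+v(t)\sim v'(t_0)(t-t_0)$, the intervals $I_k$ with $k$ large are visited one after another. The time spent in $I_k$ is $4^{-k}\theta_k$, where $\theta_k\to\infty$. The passage through $I_k$ multiplies $\phi$ by $e^{\pm\theta_kS_k}$, which acts only on $\C\xi\oplus\h_k$. Let $c_k$ be the modulus of the $\xi$ component before this passage, and let $r_k$ be the $\h_k$ component at that time. The earlier passages have not changed $r_k$, so $\sum\|r_k\|^2<\infty$. For large $k$,
\[
c_{k+1}\leq\tfrac12c_k+\|r_k\|,
\]
hence $c_k\to0$. From the $k$th passage on, only the part of $\phi$ in $\C\xi\oplus\bigoplus_{j\geq k}\h_j$ moves, and its squared norm $c_k^2+\sum_{j\geq k}\|r_j\|^2$ tends to $0$. So $\phi$ has a strong one-sided limit at $t_0$, orthogonal to $\xi$. The two one-sided limits agree, by \eqref{eq:fibre} with $f\in\h_k$.

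Thus $\phi(\cdot,y)$ is continuous and has constant norm on $[0,T]$. By dominated convergence, these curves define a continuous curve in $\Hc$ with constant norm. It equals $\psi(t,\cdot+v(t))$ for almost every $t$, and hence for every $t$ by weak continuity. So every weak solution has constant norm, and $(1,u)$ has the uniqueness property. By Lemma~\ref{lem:stab}, the endpoint mappings are continuous on $L^1$.

\emph{Failure of the obstruction.} Let $\psi_0=\mathbf 1_{(-1,0)}\xi$, and suppose that countably many compact sets cover the range of $u\mapsto\Upsilon^u_1\psi_0$. Their preimages are closed and cover $L^1([0,1],\R)$. By Baire's theorem, one of them contains a ball, with center $u_0$ and radius $2\eta$, $0<\eta<1$. Let $u_c=c$ on $[0,\eta/c]$ and $u_c=u_0$ afterwards. For large $c$, this control lies in the ball. Hence the states
\[
\psi^c:=\Upsilon^{u_c}_{\eta/c}\psi_0=\Upsilon^{u_0}_{\eta/c}(\Upsilon^{u_0}_1)^{-1}\Upsilon^{u_c}_1\psi_0
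\]
converge strongly along some sequence $c\to\infty$.

For almost every $z\in(0,\eta)$, the vector $\psi^c(z)$ comes from a characteristic that started in the state $\xi$ and has crossed $0$. By the first part of the proof, it is a unit vector of $\bigoplus_{k<0}\h_k$. Its component in $\h_k$ has norm at most $4^{|k|}|I_k|/c$. So the restriction of $\psi^c$ to $(0,\eta)$ has norm $\sqrt\eta$ and converges weakly to $0$. This is a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A family that crosses the threshold}

Apply the construction of Section~\ref{sec:operators} to a modulus equal to $s|\log s|^\alpha$ near $0$, with $\alpha>0$. Then $\beta_k\asymp k\log^\alpha k$ for large $k$. The $e_k$ coordinate of $[A,B]e_{k-1}$ has modulus $\beta_k\delta_{k+1}/2\asymp k^4\log^\alpha k$, whereas $\|e_{k-1}\|_D\asymp k^4$. So $s\mapsto e^{-sB}Ae^{sB}$ is not locally Lipschitz, although all the other hypotheses of \cite[Theorem 1]{BCC} hold. For $\alpha\leq1$, the obstruction holds by Theorem~\ref{thm:osgood}. For $\alpha>1$, the system is exactly controllable on the unit sphere by Theorem~\ref{thm:sharp}.

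\subsection{Transport on the circle}

Let $\X=C(\R/\Z)$, $A=m(x)\partial_x$, and $B=\partial_x$, where $m$ is positive and has an Osgood modulus of continuity. Both operators generate groups of isometries and have domain $C^1(\R/\Z)$. Since $e^{-sB}Ae^{sB}=m(x-s)\partial_x$, Theorem~\ref{thm:osgood} applies. Here (A1.3) is the classical Osgood condition for uniqueness of the characteristics.

\subsection{The hydrogen atom in the velocity gauge}

Let $\Hc=L^2(\R^3,\C)$, $A=\rmi(\Delta+|x|^{-1})$ on $H^2(\R^3)$, and $B=\partial_{x_1}$. The operator $e^{-sB}Ae^{sB}-A$ is $\rmi$ times the difference of two translated Coulomb potentials. By scaling, its norm from $H^2$ to $L^2$ is at least $c|s|^{1/2}$ for small $s$. So neither \cite[Theorem 1]{BCC} nor Theorem~\ref{thm:osgood} applies.

Let $f,g\in H^2$, and put $\tilde f=R_\eps^*f$ and $\tilde g=R_\eps g$. Integration by parts and Hardy's inequality give
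\[
|\langle f,[B,R_\eps]g\rangle|=\eps\,|\langle A\tilde f,B\tilde g\rangle-\langle B\tilde f,A\tilde g\rangle|
\leq\eps\int\frac{|\tilde f||\tilde g|}{|x|^2}\leq4\eps\|\nabla\tilde f\|\,\|\nabla\tilde g\| .
\]
Moreover $\|\nabla\tilde g\|^2\leq\|\tilde g\|\,\|\Delta\tilde g\|\leq C\eps^{-1}\|g\|^2$, and likewise for $\tilde f$. By Proposition~\ref{prop:res}, the obstruction holds in $L^2(\R^3,\C)$ for $L^1$ controls.

\appendix

\section{Notation and classical results}

We write $\Delta_T=\{(s,t)\mid0\leq s\leq t\leq T\}$. Piecewise constant functions and step functions have finitely many jumps. The notation $a_k\asymp b_k$ means that $a_k/b_k$ stays between two positive constants.

\paragraph{Helly's theorem.} A sequence of real functions on $[0,T]$ with uniformly bounded values and total variations has a pointwise convergent subsequence. The limit satisfies the same bounds.

\paragraph{Lumer--Phillips theorem \cite[Theorem II.3.15]{EN}.} Let $Z$ be densely defined and dissipative in a Banach space. If $\lambda-Z$ has dense range for some $\lambda>0$, then the closure of $Z$ generates a contraction semigroup. The sum of two generators of contraction semigroups is dissipative on the intersection of their domains.

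\paragraph{Trotter's formula \cite[Corollary III.5.8]{EN}.} Suppose that $Z_1$, $Z_2$, and the closure $Z$ of $Z_1+Z_2$ generate contraction semigroups. Then $(e^{tZ_2/n}e^{tZ_1/n})^n\to e^{tZ}$ strongly. We apply this with $Z_1=A$ and $Z_2=uB-\kappa|u|$.

\end{document}
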